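\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sy}{\mathfrak S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Quotient constructions with $p_g=0$]
{On quotient constructions of surfaces with $p_g=0$ and a global rational homology disk smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface singularities with a rational homology disk (``$\Q$HD'') smoothing have now been classified. Such smoothings are used to build surfaces of general type with $p_g=0$, usually by showing that an obstruction space vanishes. We give instead an explicit quotient construction of a two-parameter family of minimal surfaces with $p_g=0$, $K^2=4$ and fundamental group $(\Z/5)^2$. The family contains a $\Q$HD smoothing of a projective surface with a cyclic quotient singularity of type $25/9$, and the obstruction space of this surface is not zero. A second quotient construction yields a minimal surface with $p_g=0$, $K^2=3$ and fundamental group $\Z/11$. In both cases the group acts with curves of fixed points, and all calculations are done by hand.
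\end{abstract}
\maketitle

\begin{center}\textbf{Introduction}\end{center}

A smoothing of a normal surface singularity is a \emph{$\Q$HD smoothing} if its Milnor fibre has the rational homology of a point. The simplest examples come from the function $f=w^n-uv$ on $\C^3$. The group $\mu_n$, acting on $(u,v,w)$ with weights $(1,-1,a)$, where $(a,n)=1$, preserves $f$ and acts freely on its Milnor fibre. That fibre has Euler characteristic $n$. So $f:\C^3/\mu_n\to\C$ is a $\Q$HD smoothing of the cyclic quotient singularity of type $n^2/(na-1)$. In \cite{W}, Wahl calls a description of this kind a \emph{quotient construction}, and he gives one for each of the examples whose graph has a vertex of valency $4$. He also conjectures that every singularity with a $\Q$HD smoothing is weighted homogeneous. This has been proved by Beke, Park, Shin and Stipsicz \cite{BPSS} and by Park and Shin \cite{PS}.

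The best known use of these smoothings is global. Lee and Park \cite{LP} start from a projective surface $Y_0$ with singularities of type $n^2/(na-1)$ and prove that $H^2(Y_0,\Theta_{Y_0})=0$. The local smoothings then extend to $Y_0$, and the general fibre is a surface of general type with $p_g=0$ (see also \cite{PPS}). This argument does not describe the general fibre explicitly, and it does not apply when the obstruction space is non-zero. A global quotient construction has neither drawback. Our main result is the following one, proved in Sections 2--5.

\begin{theoremi}\label{T1}
Let $E$ be an elliptic curve and $p\in E$ a point with $2p\neq0$ and $3p\neq0$. Consider
\begin{enumerate}
\item a cyclic cover $\pi:C\to E$ of degree $5$, branched exactly over $\pm p$, which is Galois over $E/\pm1$ with group the dihedral group $G$ of order $10$;
\item the surface $W$ of effective divisors $x_1+x_2+x_3$ on $C$ for which $\pi(x_1)+\pi(x_2)+\pi(x_3)=0$.
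\end{enumerate}
Then $Y=W/G$ has a single singular point, a node. Its minimal resolution $X$ is a minimal surface of general type with
$$p_g=0,\qquad K^2=4,\qquad \pi_1(X)\cong\Z/5\times\Z/5.$$
These surfaces depend on two moduli.
\end{theoremi}

The excluded values $3p=0$ are where the $\Q$HD smoothing appears.

\begin{theoremi}\label{T2}
Let $p$ have order $3$, and let $Y_t$ be the quotient surface made from $(E,p+t)$, for $t$ in a small disk. Then $Y_0$ is normal and has two singular points, a node and a cyclic quotient singularity of type $25/9$. The family induces a $\Q$HD smoothing of the latter. Moreover, $H^2(Y_0,\Theta_{Y_0})\neq0$.
\end{theoremi}

The surface $W$ has irregularity $4$. The fundamental group of $Y$ is finite because the involutions of $G$ have fixed points. Almost all of those points lie on curves, which produce no singularities in the quotient. The same idea works for a group acting on a product of two curves (Sections 6 and 7).

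\begin{theoremi}\label{T3}
There is a curve $C$ of genus $45$, and an action of a group $G\cong(\Z/11)^2\rtimes\Sy_3$ on $C\times C$, such that $(C\times C)/G$ has a single singular point, of type $3/1$. The minimal resolution of the quotient is a minimal surface of general type with
$$p_g=0,\qquad K^2=3,\qquad \pi_1\cong\Z/11.$$
\end{theoremi}

As far as we know, neither pair $(K^2,\pi_1)$ has appeared for a surface with $p_g=0$, in the tables of \cite{BCP} or in later publications. The ingredients have precedents. Barlow \cite{Ba} used the fixed points of a dihedral group of order $10$ to cut down a fundamental group; in her case they are isolated. Quotients of products of curves by groups with finitely many fixed points are studied in \cite{BCGP} and \cite{FP}. Cancian and Frapporti \cite{CF} allow fixed curves, but require the subgroup preserving the two factors to act freely. The action in Theorem \ref{T3} is of neither kind. Fibres of a map from a product of curves to an elliptic curve were introduced by Dimca, Papadima and Suciu \cite{DPS}, and Lemma \ref{DPSlemma} below is theirs.

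We should be plain about the scope of these results. They are new examples, not a classification. They do not extend the range of $K^2$ for which finite fundamental groups are known to occur; see \cite{BR} and \cite{Three}, the latter of which contains simply connected surfaces with $K^2=5$ and $6$. Nor have we been able to settle the natural successors of Wahl's conjecture, namely its analogue in higher dimensions and the classification of links with Stein $\Q$HD fillings begun in \cite{BPS}.

Section 1 collects the general facts that we use. Section 2 studies $W$, Section 3 the action of $G$ on it, and Section 4 the fundamental group of the quotient. Section 5 counts moduli and proves Theorem \ref{T2}. Sections 6 and 7 prove Theorem \ref{T3}, and depend only on Section 1.

\section{Some facts about quotient surfaces}

Let a finite group $G$ act faithfully on a smooth connected projective surface $S$, and let $q:S\to Y=S/G$ be the quotient map. We write $e$ for the topological Euler characteristic. Then
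\begin{equation}\label{euler}
e(Y)=\frac1{|G|}\sum_{g\in G}e(S^g).
\end{equation}
In our examples, every non-trivial element that fixes a curve pointwise has order $2$. If $R$ is the reduced sum of these curves, then
\begin{equation}\label{can}
q^*K_Y=K_S-R,\qquad K_Y^2=(K_S-R)^2/|G|.
\end{equation}
The surface $Y$ is smooth at $q(x)$ when the stabilizer of $x$ acts on $T_xS$ as a group generated by reflections.

The lifts of the elements of $G$ to the universal cover $\tilde S$ form a group $\Gamma$, and there is an exact sequence
$$1\to\pi_1(S)\to\Gamma\to G\to1.$$

\begin{theorem}[Armstrong \cite{Ar}]\label{arm}
One has $\pi_1(Y)\cong\Gamma/\Gamma_0$, where $\Gamma_0$ is generated by the elements of $\Gamma$ with a fixed point on $\tilde S$.
\end{theorem}

In particular, $\pi_1(S)\to\pi_1(Y)$ is onto if $G$ is generated by elements with fixed points on $S$. Resolving quotient singularities does not change the fundamental group, since the exceptional sets are simply connected.

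We shall prove minimality with the next lemma.

\begin{lemma}\label{hodge}
Let $X$ be a smooth projective surface with $K^2>0$. Let $A$ be a divisor and $F$ a $(-1)$-curve on $X$, and put $a=A\cdot F$. Then
$$(K^2+1)(A^2+a^2)\leq(K\cdot A-a)^2.$$
If equality holds, $A+aF$ is numerically a multiple of $K-F$.
\end{lemma}
\begin{proof}
One has $(K-F)^2=K^2+1$, $(A+aF)^2=A^2+a^2$ and $(K-F)\cdot(A+aF)=K\cdot A-a$. Apply the Hodge index theorem.
\end{proof}

By the classification of surfaces, a projective surface with no $(-1)$-curve and with $0<K^2<8$ is of general type.

\section{$K^2=4$---the curve and its symmetric product}

In Sections 2--5, $G$ is the dihedral group generated by $\rho$ and $\iota$, with
$$\rho^5=\iota^2=1,\qquad \iota\rho\iota=\rho^{-1}.$$
Fix $E$ and $p$ with $2p\neq0$. On $\PP^1=E/\pm1$, mark the four images of the $2$-torsion points and the image of $p$. Choose involutions $s_1,\dots,s_4\in G$ with $s_1s_2s_3s_4\rho=1$; the last three may be chosen freely. By the Riemann existence theorem, there is a connected $G$-cover $C\to\PP^1$ with these five local monodromies. Then $C/\langle\rho\rangle=E$, and $\pi:C\to E$ is as in Theorem \ref{T1}. Any cover as in that theorem has the following properties.
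\begin{enumerate}
\item The map $\pi$ is totally ramified at two points $P$ and $Q$, lying over $p$ and $-p$. Hence $2g(C)-2=8$, and $\pi_1(C)\to\pi_1(E)$ is onto.
\item Each of the five involutions $s\in G$ induces $-1$ on $E$. It fixes exactly one of the five points over each $2$-torsion point, and no other point. Hence $C/\langle s\rangle$ has genus $2$.
\end{enumerate}

Define $h:C^3\to E$ by $h(x_1,x_2,x_3)=\sum\pi(x_i)$, and put $S=h^{-1}(0)$. Thus $W=S/\Sy_3$ is a fibre of the induced map on the symmetric product $C^{(3)}$. The critical points of $h$ are the eight points with all coordinates in $\{P,Q\}$. Its critical values are $\pm p$ and $\pm3p$. Until Proposition \ref{degen} we assume $3p\ne0$, so that $S$ is smooth. Write $\Pi=\pi_1(C)$.

\begin{lemma}[cf.\ \cite{DPS}]\label{DPSlemma}
The surface $S$ is connected, and $\pi_1(S)$ is the kernel of $h_*:\Pi^3\to H_1(E,\Z)$.
\end{lemma}
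\begin{proof}
Pull $h$ back to the universal cover $\C$ of $E$. This gives a proper holomorphic function $V\to\C$ with isolated critical points, having $S$ as a regular fibre. Since $h_*$ is onto, the threefold $V$ is connected, and $\pi_1(V)=\ker h_*$. By Lefschetz theory, $V$ is obtained up to homotopy from $S$ by attaching $3$-cells.
\end{proof}

\begin{proposition}\label{Winv}
The surface $W$ is smooth, $K_W$ is ample, $K_W^2=105$ and $e(W)=75$.
\end{proposition}
\begin{proof}
Let $x\in S$. The stabilizer of $x$ in $\Sy_3$ acts on $T_xC^3$ by permuting coordinates, and $T_xS$ is the kernel of the invariant non-zero form $dh$. So the stabilizer acts on $T_xS$ as a reflection group, and $W$ is smooth.

Let $\xi_i$ be the numerical class on $S$ of a fibre of the $i$th projection. Then $\xi_i^2=0$, and $\xi_i\cdot\xi_j=5$ for $i\neq j$. The normal bundle of $S$ is trivial, so $K_S\equiv8(\xi_1+\xi_2+\xi_3)$ and
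$$K_S^2=64\cdot30=1920,\qquad e(S)=c_2(C^3)\cdot S=64\cdot15=960.$$
The transposition $(ij)$ fixes the smooth curve $R_{ij}$ cut out on $S$ by the diagonal $x_i=x_j$. The degrees of $\xi_1,\xi_2,\xi_3$ on $R_{12}$ are $5,5,20$. The normal bundle of $R_{12}$ is the pull-back of $\Theta_C$ by the first projection. Hence
$$K_S\cdot R_{ij}=240,\qquad R_{ij}^2=-40,\qquad e(R_{ij})=-200.$$
A $3$-cycle fixes the points $(x,x,x)$ with $3\pi(x)=0$. There are $45$ of them, and any two of the $R_{ij}$ meet exactly in these points, transversally. For $R=\sum R_{ij}$ we get $K_S\cdot R=720$ and $R^2=-120+270=150$. Now \eqref{euler} and \eqref{can} give
$$K_W^2=\tfrac16(1920-1440+150)=105,\qquad e(W)=\tfrac16(960-600+90)=75.$$

Finally, the canonical class of $C^{(d)}$ is numerically $\theta+(g-d-1)\xi$, where $\theta$ is pulled back from the theta divisor of the Jacobian and $\xi$ is the class of $C^{(d-1)}$ (\cite{ACGH}, Chapter VII). Here $\theta$ is nef, $\xi$ is ample and $g-d-1=1$. So $K_{C^{(3)}}$ is ample, and so is its restriction $K_W$.
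\end{proof}

\section{$K^2=4$---the group action and the quotient}

Every element of $G$ induces $\pm1$ on $E$, so $G$ acts on $W$.

\begin{lemma}\label{fix}
\begin{enumerate}
\item The subgroup $\langle\rho\rangle$ acts freely on $W$.
\item The fixed locus of an involution $s\in G$ consists of one isolated point and a smooth curve $\Delta_s$ of genus $2$. The fixed loci of different involutions are disjoint.
\item One has $K_W\cdot\Delta_s=5$ and $\Delta_s^2=-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $\rho$-invariant effective divisor of degree $3$ is supported on $\{P,Q\}$, and no such divisor lies on $W$. This proves (1). The disjointness in (2) follows, because two different involutions generate $G$.

Let $z_0,\dots,z_3$ be the fixed points of $s$ on $C$, with $\pi(z_0)=0$. An $s$-invariant effective divisor of degree $3$ is either of the form $x+sx+z_i$, or the sum of three distinct $z_i$. In the first case it lies on $W$ exactly when $i=0$. These divisors form a curve $\Delta_s\cong C/\langle s\rangle$. In the second case only $z_1+z_2+z_3$ lies on $W$. This proves (2).

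The curve $\{(x,sx,z_0)\}\subset S$ is a copy of $C$, and it maps onto $\Delta_s$ with degree $2$. Its intersection numbers with $K_S,R_{12},R_{13},R_{23}$ are $16,4,1,1$. So $K_W\cdot\Delta_s=(16-6)/2=5$, and adjunction gives $\Delta_s^2=-3$.
\end{proof}

The five isolated fixed points form one orbit, so $Y=W/G$ has one node and no other singularity. Let $X\to Y$ be the minimal resolution, with exceptional $(-2)$-curve $Z$. Let $\Delta\subset X$ be the common image of the curves $\Delta_s$.

\begin{theorem}\label{num4}
The surface $X$ is minimal of general type, with $K^2=4$ and $\chi(\mathcal O_X)=1$.
\end{theorem}
\begin{proof}
By Proposition \ref{Winv} and Lemma \ref{fix},
$$K_Y^2=\tfrac1{10}(105-50-15)=4,\qquad e(Y)=\tfrac1{10}\bigl(75+5(1-2)\bigr)=7.$$
Thus $K_X^2=4$ and $e(X)=8$, and Noether's formula gives $\chi(\mathcal O_X)=1$.

The pull-back of $\Delta$ to $W$ is $2\sum\Delta_s$. So $\Delta^2=-6$ and $K_X\cdot\Delta=8$. The double cover $W/\langle\rho\rangle\to Y$ induces a double cover of $X$ branched along $\Delta+Z$. Hence
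$$A=K_X+\tfrac12(\Delta+Z)$$
is the class of an integral divisor. One finds $K_X\cdot A=8$ and $A^2=4+8-2=10$.

Suppose that $F$ is a $(-1)$-curve on $X$. The $\Q$-divisor $K_Y+\frac12\Delta$ is ample on $Y$, because it pulls back to $K_W$. Since $F\neq Z$, the integer $a=A\cdot F$ is therefore positive. But Lemma \ref{hodge} says that $5(10+a^2)\leq(8-a)^2$, or $4a^2+16a\leq14$. This is impossible.
\end{proof}

\section{$K^2=4$---the fundamental group}

Let $\Lambda$ be the kernel of $\pi_*:H_1(C,\Z)\to H_1(E,\Z)$, a lattice of rank $8$. Since $\pi_*$ is onto, the kernel of the norm map $\Pic^0(C)\to\Pic^0(E)$ is the abelian variety $\mathcal A_0=(\Lambda\otimes\mathbb R)/\Lambda$. For the same reason, the dual map $\pi^*:\Pic^0(E)\to\Pic^0(C)$ is injective. Let $\mathcal A\subset\Pic^3(C)$ be the fibre of the norm over the class of $3(0)$. It is a torsor under $\mathcal A_0$, and the Abel--Jacobi map $\alpha:W\to\mathcal A$ is $G$-equivariant.

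\begin{lemma}\label{piW}
The map $\alpha$ induces an isomorphism $\pi_1(W)\cong\Lambda$.
\end{lemma}
\begin{proof}
Take a base point $(z,z,z)\in S$ with $\pi(z)=0$. By Lemma \ref{DPSlemma},
$$\pi_1(S)=\{(a,b,c)\in\Pi^3:\ abc\in N\},\qquad N=\ker\bigl(\Pi\to H_1(E,\Z)\bigr).$$
The homomorphism $\phi:\pi_1(S)\to\pi_1(W)$ is invariant under permutations of the three entries. It is onto by Theorem \ref{arm}.

For $a\in\Pi$, apply $\phi$ to the identity
$$(a,a^{-1},1)(1,a,a^{-1})=(a,1,a^{-1}).$$
All three triples have the same image, so this image is trivial. Multiplying $(a,b,c)$ by two triples of this kind shows that $\phi(a,b,c)=\phi(abc,1,1)$. Thus $n\mapsto\phi(n,1,1)$ maps $N$ onto $\pi_1(W)$. For $a,b\in\Pi$, the triple $([a,b],1,1)$ is the commutator of $(a,a^{-1},1)$ and $(b,1,b^{-1})$, so $\phi$ kills it.

We obtain a surjection $\Lambda=N/[\Pi,\Pi]\to\pi_1(W)$. Its composite with $\alpha_*$ is the identity of $\Lambda$.
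\end{proof}

\begin{lemma}\label{coinv}
The group of coinvariants $\Lambda_G$ is isomorphic to $(\Z/5)^2$, and $G$ has a fixed point on $\mathcal A$.
\end{lemma}
\begin{proof}
The operator $1+\rho+\dots+\rho^4$ factors through $\pi_*$, so it kills $\Lambda$. Hence $\Lambda$ is a free module of rank $2$ over $\Z[\zeta]$, where $\zeta$ is a primitive fifth root of unity acting as $\rho$. It follows that $\Lambda/(1-\rho)\Lambda\cong(\Z/5)^2$, and that $\rho$ has exactly $25$ fixed points on each of $\mathcal A_0$ and $\mathcal A$. As $25$ is odd, $\iota$ fixes one of those on $\mathcal A$.

It remains to show that $\iota$ acts trivially on $\Lambda/(1-\rho)\Lambda$. The pull-backs of the $25$ line bundles of order dividing $5$ on $E$ are distinct and $\rho$-invariant, and they have trivial norm. So they make up $\mathcal A_0^\rho$, and $\iota$ acts on this group by $-1$. Put $\delta=\rho-\rho^{-1}$, which is $1-\rho$ times a unit of $\Z[\zeta]$. Multiplication by $\delta$ is an isomorphism
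$$\mathcal A_0^\rho=\delta^{-1}\Lambda/\Lambda\longrightarrow\Lambda/\delta\Lambda=\Lambda/(1-\rho)\Lambda.$$
Since $\iota\delta=-\delta\iota$, the involution $\iota$ acts on the target by $+1$.
\end{proof}

\begin{theorem}\label{pi4}
One has $\pi_1(X)\cong(\Z/5)^2$ and $p_g(X)=0$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the group of lifts of $G$ to the universal cover of $W$. The involutions generate $G$ and have fixed points, so $\Lambda$ maps onto $\pi_1(Y)=\Gamma/\Gamma_0$. In particular $\pi_1(Y)$ is abelian. Conjugation by $\Gamma$ therefore acts trivially on it, and it is a quotient of $\Lambda_G$.

By Lemma \ref{piW}, $\Gamma$ is also the group of lifts of $G$ to the universal cover of $\mathcal A$. The fixed point of Lemma \ref{coinv} gives a splitting $\Gamma\cong\Lambda\rtimes G$, and hence a surjection $\Gamma\to\Lambda_G$. By Lemma \ref{fix}, $\Gamma_0$ is generated by elements of order $2$. These die in $\Lambda_G\cong(\Z/5)^2$. So $\pi_1(X)=\pi_1(Y)\cong\Lambda_G$.

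It follows that $H^1(X,\mathcal O_X)=0$, and then $p_g=0$ by Theorem \ref{num4}.
\end{proof}

\section{Moduli and a $\Q$HD smoothing}

The covers $C$ vary in a family over the two-dimensional space of local deformations of $(E,p)$, and so do the pairs $(X,Z)$. The next result completes the proof of Theorem \ref{T1}.

\begin{proposition}\label{moduli}
Near a pair $(E,p)$ with $4p\neq0$, each isomorphism class of surfaces $X$ arises from at most countably many parameters.
\end{proposition}
\begin{proof}
A surface has at most countably many irreducible curves of negative self-intersection. So $X$ determines $(\Delta,Z)$ up to countably many choices. The complement of $\Delta\cup Z$ has finitely many unramified $G$-covers, one of which is a Zariski open subset of $W$. By Lemma \ref{piW}, the Albanese variety of $W$ is $\mathcal A_0$. Thus $X$ determines $\mathcal A_0$, with its polarization, up to countably many choices. It suffices to prove that the period map of $\mathcal A_0$ is an immersion.

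The tangent space to the parameter space is $H^1(C,\Theta_C)^G$, which is dual to $H^0(C,2K_C)^G$. The derivative of the period map along a vector $v$ is the bilinear form $(\eta,\eta')\mapsto\langle v,\eta\eta'\rangle$ on the sum of the non-trivial eigenspaces of $\rho$ in $H^0(C,K_C)$. So we need two independent $G$-invariant products of forms from those eigenspaces.

The rotation numbers of $\rho$ at $P$ and $Q$ are inverse to each other. Hence there is an eigenfunction $y$ of $\rho$ with
$$\dv(y)=P-Q+\pi^*\bigl((c)-(0)\bigr)$$
for some $c\in E$. As $y^5$ is a function on $E$, we have $2p+5c=0$. For $j=1,2$, put $c_j=-p-jc$, and let $g_j$ be a function on $E$ with divisor $j(c)+(c_j)-j(0)-(-p)$. If $dz$ is a non-zero holomorphic form on $E$, then $\eta_j=y^{-j}\pi^*(g_j\,dz)$ has divisor
$$\pi^*(c_j)+(4-j)P+(j-1)Q.$$
So $\eta_j$ is holomorphic and lies in a non-trivial eigenspace. The product $\eta_j\cdot\iota^*\eta_j$ is $G$-invariant, with divisor $\pi^*(c_j)+\pi^*(-c_j)+3P+3Q$. The two products are independent unless $c_1=\pm c_2$. The plus sign gives $c=0$, and the minus sign gives $2c=0$. Either would imply $4p=0$.
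\end{proof}

\begin{corollary}\label{obs}
If $4p\neq0$, then $H^2(X,\Theta_X)\neq0$ and $H^2(Y,\Theta_Y)\neq0$.
\end{corollary}
\begin{proof}
By Proposition \ref{moduli}, the semi-universal deformation of the pair $(X,Z)$ has a base of dimension at least $2$. So $h^1(\Theta_X(-\log Z))\geq2$. A theorem of Burns and Wahl \cite{BW} says that $H^1(X,\Theta_X)\to H^1(Z,N_Z)\cong\C$ is onto for a $(-2)$-curve $Z$. Since $H^0(Z,N_Z)=0$, we get $h^1(\Theta_X)\geq3$. On the other hand, $h^0(\Theta_X)=0$ and $\chi(\Theta_X)=2K^2-10\chi(\mathcal O_X)=-2$. Thus $h^2(\Theta_X)\geq1$.

The direct image of $\Theta_X$ on $Y$ is $\Theta_Y$ \cite{BW}. By the Leray spectral sequence, $H^2(Y,\Theta_Y)$ maps onto $H^2(X,\Theta_X)$.
\end{proof}

Now let $p$ have order $3$. Let $C_t$, $W_t$, $Y_t$ be made from $(E,p+t)$, where $t$ is a small additive coordinate on $E$. The curves $C_t$ form a smooth family with $G$-action, even at $t=0$. Write $\mathcal W$ and $\mathcal Y=\mathcal W/G$ for the total spaces of the other two families. The following proposition gives Theorem \ref{T2}.

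\begin{proposition}\label{degen}
The surface $Y_0$ is normal. Its singularities are a node and a point of type $25/9$, at which $\mathcal Y$ is a $\Q$HD smoothing. Further, $H^2(Y_0,\Theta_{Y_0})\neq0$.
\end{proposition}
\begin{proof}
When $t=0$, the only critical points of $h$ on $S$ are $(P,P,P)$ and $(Q,Q,Q)$. As before, $W_0$ is smooth away from the divisors $3P$ and $3Q$, and $\rho$ acts freely there. These two divisors form one orbit, with stabilizer $\langle\rho\rangle$. The fixed loci of the involutions are as in Lemma \ref{fix}(2), and they account for the node.

Near $P$, choose a coordinate $y$ on $C_t$ such that $\pi$ is given by $p+t+y^5$. A suitable generator of $\langle\rho\rangle$ multiplies $y$ by $\zeta$. Near $3P$, the equation of $\mathcal W$ is
$$y_1^5+y_2^5+y_3^5+3t=0.$$
So $\mathcal W$ is smooth there, with the elementary symmetric functions $e_1,e_2,e_3$ of the $y_i$ as coordinates. Change to the coordinates
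$$w=e_1,\qquad u=5(e_1^2-e_2),\qquad v=e_1e_2-e_3.$$
Newton's formula gives
$$-3t=e_1^5-5e_1^3e_2+5e_1e_2^2+5e_1^2e_3-5e_2e_3=w^5-uv.$$
The generator acts on $(u,v,w)$ with weights $(2,3,1)$, and its cube acts with weights $(1,-1,3)$. This is the $\Q$HD smoothing of the Introduction with $n=5$ and $a=3$. Its special fibre has type $25/14$, which is the same singularity as $25/9$.

The sheaf $\Theta_{\mathcal Y/\C}$ of relative derivations is flat over the disk. It restricts to $\Theta_{Y_t}$ for general $t$, and on $Y_0$ it restricts to a subsheaf of $\Theta_{Y_0}$ of finite colength. The last assertion now follows from Corollary \ref{obs} and semicontinuity.
\end{proof}

\begin{remark}
We do not know whether the surfaces of Theorem \ref{T1} fill out an open subset of the moduli space. By Corollary \ref{obs}, the Kuranishi space of a general one is either singular or of dimension greater than the expected $10\chi-2K^2=2$.
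\end{remark}

\section{$K^2=3$---the group and its action}

The letters $C,G,Y,X,Z$ now take on new meanings. Let $\F$ be the field with $121$ elements, with conjugation $\bar z=z^{11}$. Choose $\omega,\lambda\in\F^*$ of orders $3$ and $4$. Then $\omega\bar\omega=\lambda\bar\lambda=1$. Let $H$ be the group of the $363$ maps $z\mapsto\omega^jz+b$ of $\F$. It is normalized by the involution
$$\sigma(z)=\lambda\bar z.$$
Put $G=\langle H,\sigma\rangle\cong\F\rtimes\Sy_3$, a group of order $726$, and write $h^\sigma=\sigma h\sigma$.

Let $g_1(z)=\omega z$ and $g_3(z)=z+1$, and define $g_2$ by $g_1g_2g_3=1$. These elements generate $H$ and have orders $3,3,11$. Moreover, $g_2$ is conjugate in $H$ to $g_1^{-1}$. Let $C\to\PP^1$ be the $H$-cover with three branch points and local monodromies $g_1,g_2,g_3$. Then
$$2g(C)-2=363\left(1-\tfrac13-\tfrac13-\tfrac1{11}\right)=88.$$
The group $G$ acts on $C\times C$ by
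$$h(x,y)=(hx,h^\sigma y)\quad(h\in H),\qquad \sigma(x,y)=(y,x).$$

\begin{lemma}\label{fix3}
\begin{enumerate}
\item The translations in $G$ act freely on $C\times C$.
\item The elements of $G-H$ with fixed points are its $33$ involutions. They generate $G$, and each fixes exactly the graph of an automorphism of $C$.
\item Each of the $242$ elements of order $3$ has four fixed points.
\item There are $242$ points with stabilizer isomorphic to $\Sy_3$, acting as a reflection group. The points with stabilizer of order $3$ form one orbit, and there the stabilizer acts by scalars. All other stabilizers have order at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translation by $b\neq0$ has a fixed point on $C$ exactly when it is conjugate in $H$ to a power of $g_3$. This means that $b\in\langle\omega\rangle\F_{11}^*$, or $b^{30}=1$. Its conjugate by $\sigma$ is translation by $\lambda\bar b$, and $(\lambda\bar b)^{30}=-\bar b^{30}$. This proves (1). It follows that every stabilizer maps injectively to $G/\F\cong\Sy_3$.

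An element of $G-H$ has the form $z\mapsto\lambda\omega^j\bar z+b$. Its square is translation by $\lambda\omega^j\bar b+b$. By (1), this must vanish if the element has a fixed point. For each $j$, the solutions $b$ form a line over $\F_{11}$, and the three lines are different. So there are $33$ involutions, and they generate $G$. An involution $h\sigma$ fixes exactly the curve $x=hy$. This proves (2).

The $121$ subgroups of order $3$ are the stabilizers in $H$ of the points of $\F$. They are conjugate, and each is its own normalizer in $H$. So $g_1$ fixes one point $x_1\in C$ over the first branch point, and one point $x_2$ over the second. Its rotation numbers there are inverse to each other, because $g_2$ is conjugate to $g_1^{-1}$. On $C\times C$ it acts as $(g_1,g_1^{-1})$, with the four fixed points $(x_i,x_j)$. This proves (3).

The stabilizer of any of these four points normalizes $\langle g_1\rangle$, so it lies in $\langle g_1,\sigma\rangle\cong\Sy_3$. At $(x_1,x_1)$ and $(x_2,x_2)$ the stabilizer is this whole group, and its involutions are reflections by (2). The other two points are interchanged by $\sigma$, and $g_1$ acts at each of them by a scalar. This proves (4).
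\end{proof}

So $Y=(C\times C)/G$ has one singular point, of type $3/1$. Let $X\to Y$ be the minimal resolution, with exceptional $(-3)$-curve $Z$.

\begin{theorem}\label{num3}
The surface $X$ is minimal of general type, with $K^2=3$ and $\chi(\mathcal O_X)=1$.
\end{theorem}
\begin{proof}
By \eqref{euler} and Lemma \ref{fix3},
$$e(Y)=\tfrac1{726}\,(88^2+242\cdot4-33\cdot88)=8.$$
Let $R$ be the sum of the $33$ fixed curves. Each has self-intersection $-88$ and canonical degree $176$. They meet only at the $242$ points of Lemma \ref{fix3}(4), where three of them cross pairwise transversally. So
$$K_{C\times C}^2=15488,\qquad K_{C\times C}\cdot R=5808,\qquad R^2=-33\cdot88+6\cdot242=-1452.$$
By \eqref{can}, $K_Y^2=2420/726=10/3$. Thus $K_X^2=3$, $e(X)=9$ and $\chi(\mathcal O_X)=1$.

Let $D\subset C$ be the set of $33$ points over the third branch point. The ample divisor $D\times C+C\times D$ is $G$-invariant. It has no component in common with $R$, and it misses the points whose stabilizer has order $3$. So it is the pull-back of an ample Cartier divisor on $Y$. Let $A$ be the pull-back of the latter to $X$. Then $A\cdot Z=0$, and
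$$A^2=\frac{2\cdot33^2}{726}=3,\qquad K_X\cdot A=\frac{2\cdot33\cdot88-33\cdot66}{726}=5.$$
Suppose that $F$ is a $(-1)$-curve on $X$, so that $a=A\cdot F\geq1$. Lemma \ref{hodge} gives $4(3+a^2)\leq(5-a)^2$. This forces $a=1$, and equality holds. The classes $K_X-F$ and $A+F$ both have square $4$, and their product is $4$, so they are numerically equal. Intersecting with $Z$ gives $1=2F\cdot Z$, a contradiction.
\end{proof}

\section{$K^2=3$---the fundamental group}

Let
$$T=\langle t_1,t_2,t_3\mid t_1^3=t_2^3=t_3^{11}=t_1t_2t_3=1\rangle$$
be the triangle group acting on the universal cover of $C$. Define $\psi:T\to H$ by $\psi(t_i)=g_i$, and put $\Pi=\ker\psi=\pi_1(C)$. The group of lifts of $G$ to the universal cover of $C\times C$ is $\Gamma=\Gamma^+\rtimes\langle\tau\rangle$, where $\tau$ interchanges the factors and
$$\Gamma^+=\{(a,b)\in T\times T:\ \psi(b)=\psi(a)^\sigma\}.$$

\begin{lemma}\label{upper}
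The order of $\pi_1(Y)$ divides $11$.
\end{lemma}
\begin{proof}
By Lemma \ref{fix3}(2), $\Pi\times\Pi$ maps onto $\pi_1(Y)=\Gamma/\Gamma_0$. Since $\tau\in\Gamma_0$, the elements $(k,1)$ and $(1,k)$ have the same image for every $k\in\Pi$. So each factor maps onto $\pi_1(Y)$. As the factors commute, $\pi_1(Y)$ is abelian. Conjugating $(k,1)$ by $\Gamma^+$, we see that $\pi_1(Y)$ is a quotient of $\Pi/[T,\Pi]$.

Consider the exact sequence in group homology
$$H_2(H,\Z)\to\Pi/[T,\Pi]\to H_1(T,\Z)\to H_1(H,\Z)\to0.$$
The last two groups both have order $3$. Since $\F$ and $\langle\omega\rangle$ have coprime orders, and the latter is cyclic, $H_2(H,\Z)$ is a quotient of $H_2(\F,\Z)=\bigwedge^2\F\cong\Z/11$.
\end{proof}

Together with Theorem \ref{num3}, the next result proves Theorem \ref{T3}.

\begin{theorem}
One has $\pi_1(X)\cong\Z/11$ and $p_g(X)=0$.
\end{theorem}
\begin{proof}
We construct a surjection $\Gamma\to\Z/11$. Let $\beta$ be a non-zero alternating $\F_{11}$-bilinear form on $\F$. Let $U=\F\times\F_{11}$ be the Heisenberg group, with product
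$$(b,c)(b',c')=\bigl(b+b',\,c+c'+\beta(b,b')\bigr).$$
It has exponent $11$, and its commutator subgroup is $U_0=0\times\F_{11}$.

Multiplication by $\omega$ has determinant $1$ over $\F_{11}$, so it acts on $U$ by $(b,c)\mapsto(\omega b,c)$. Then $\tilde H=U\rtimes\langle\omega\rangle$ is a central extension of $H$ by $U_0$. The map $\sigma$ has determinant $-1$. So conjugation by $\sigma$ lifts to an involutive automorphism $\tilde\sigma$ of $\tilde H$, given by
$$(b,c)\mapsto(\lambda\bar b,-c),\qquad\omega\mapsto\omega^{-1}.$$
Note that $\tilde\sigma$ inverts $U_0$.

Lift $g_1$ and $g_2$ to elements of order $3$ in $\tilde H$. Their product lies in $U$, so it has order $11$. Hence $\psi$ lifts to a homomorphism $\tilde\psi:T\to\tilde H$. The image contains a lift of every translation, and so it contains $U_0$. Thus $\tilde\psi(\Pi)=U_0$.

For $(a,b)\in\Gamma^+$, define
$$\epsilon(a,b)=\tilde\sigma\bigl(\tilde\psi(a)\bigr)^{-1}\tilde\psi(b)\in U_0.$$
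This is a homomorphism, because $U_0$ is central. It maps $1\times\Pi$ onto $U_0$. Moreover,
$$\epsilon(b,a)=\tilde\sigma\bigl(\epsilon(a,b)^{-1}\bigr)=\epsilon(a,b).$$
So $\epsilon$ extends to a homomorphism on $\Gamma$ that kills $\tau$.

By Lemma \ref{fix3}, the generators of $\Gamma_0$ have order dividing $6$, and hence lie in the kernel of $\epsilon$. So $\pi_1(Y)$ maps onto $\Z/11$. By Lemma \ref{upper}, this map is an isomorphism. Finally, $H^1(X,\mathcal O_X)=0$, and $p_g=0$ by Theorem \ref{num3}.
\end{proof}

\end{document}
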